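\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}[mydef]{Remark}
\newtheorem*{questionA}{Question A}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{\overline{k}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\contr}{contr}
\title[The Hilbert property for degree-one del Pezzo surfaces]{Torsion points and the Hilbert property for degree-one del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
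\begin{abstract}
Let $X$ be a del Pezzo surface of degree $1$ over a Hilbertian field of characteristic zero, with a rational point of finite order $m\geq 2$ on its anticanonical curve. We show that $X$ has the Hilbert property if $m\geq 7$, or if the point lies on fewer than $6$ of the $240$ exceptional curves. We also show that $X$ has the Hilbert property whenever it has a nodal anticanonical curve defined over the ground field. This strengthens a density theorem of Salgado and van Luijk. The results apply to surfaces of Picard rank one which are not known to be unirational.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A del Pezzo surface with a rational point is expected to have a great many of them. Over a number field, Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction predicts weak weak approximation, and so the \emph{Hilbert property}: the rational points should not form a thin set \cite[\S3.5]{SER}. The following question is the case of del Pezzo surfaces in a circle of problems raised by Colliot-Th\'el\`ene and Sansuc \cite{CTS} and by Corvaja and Zannier \cite{CZ}.

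\begin{questionA}
Does a del Pezzo surface with a rational point over a Hilbertian field have the Hilbert property?
\end{questionA}

In characteristic zero the answer is yes in degree at least $3$. In degree $2$, Demeio, Streeter and Winter \cite{DSW} gave a positive answer for surfaces with a sufficiently general rational point. By work of Gao \cite{GAO} and Shramov \cite{SHR}, only finitely many points of each such surface now need to be excluded.

Much less is known in degree $1$, where there is always one rational point, the base point $O$ of $|{-K_X}|$. Surfaces with a conic fibration are unirational by Koll\'ar and Mella \cite{KM}, and their approximation properties are studied in \cite{DS}. Those of Picard rank one have no conic fibration. The first unirational examples among them were found recently by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}, and in general even Zariski density is open. It is known under various hypotheses \cite{SvL,DW}. Notably, Salgado and van Luijk \cite{SvL} proved it when some anticanonical curve defined over the ground field is nodal.

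We answer Question A for all of these nodal surfaces, and for surfaces with a rational torsion point outside an explicit finite set.

\subsection{Results}
Let $X$ be a del Pezzo surface of degree $1$. A point $P\neq O$ lies on a unique curve $F_P\in|{-K_X}|$. This curve is integral of arithmetic genus $1$, and its smooth locus is a group with identity $O$. We call $P$ a \emph{torsion point} if it lies in this group and has finite order there.

\begin{theorem}\label{thm:main1}
Let $X$ be a del Pezzo surface of degree $1$ over a Hilbertian field $k$ of characteristic zero, and let $P\in X(k)$ be a torsion point of order $m\geq2$. Assume that at least one of the following holds:
\begin{enumerate}[label={\em (\roman*)}]
\item $P$ lies on fewer than $6$ of the $240$ exceptional curves;
\item $m\geq 7$;
\item $F_P$ is singular.
\end{enumerate}
Then $X$ has the Hilbert property.
\end{theorem}

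We deduce this from a statement about rational curves, in which $k$ need not be Hilbertian.

\begin{theorem}\label{thm:main2}
Let $k$ be any field of characteristic zero, and let $X$ and $P$ be as in Theorem~\ref{thm:main1}. Let $Y_1,\dots,Y_r$ be covers of $X$ and let $Z\subsetneq X$ be closed. Then there is a non-constant $k$-morphism $\P^1\to X$ whose image is not contained in $Z$ and which lifts to no $Y_i$, even over $\kb$.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be a del Pezzo surface of degree $1$ over a Hilbertian field $k$ of characteristic zero.
\begin{enumerate}[label={\em (\roman*)}]
\item If $|{-K_X}|$ has a nodal member defined over $k$, then $X$ has the Hilbert property.
\item There are infinitely many cubic extensions of $k$ over which $X$ has the Hilbert property.
\item If $k$ is a number field and $X$ is as in {\em (i)} or in Theorem~\ref{thm:main1}, then the smooth anticanonical curves of positive Mordell--Weil rank form a non-thin subset of $\P^1(k)$.
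\end{enumerate}
\end{corollary}

\begin{remark}
Write $X$ as $y^2=x^3+f(t)x+g(t)$ with $\deg f\leq4$ and $\deg g\leq6$. The tuples $(f,g,t_0,x_0)$ with $x_0^3+f(t_0)x_0+g(t_0)=0$ form an affine space. It maps to the space of all $(f,g)$ with geometrically connected generic fibre, so the monodromy group of the exceptional curves over it is still $W(E_8)$. By Hilbert irreducibility, Theorem~\ref{thm:main1} applies to a set of surfaces over $k$ with Galois group $W(E_8)$ which is Zariski dense in moduli.
\end{remark}

\begin{remark}
These results fall short of a full answer to Question A. They say nothing about surfaces without a rational torsion point, and they give neither unirationality nor weak weak approximation.
\end{remark}

Blowing up $P$ produces a second genus-$1$ fibration, a classical Halphen pencil (see \cite[\S2]{CD}), for which the exceptional divisor is a rational multisection. Our main task is to decide when this multisection is torsion. For $m=2$ this is parallel to Shramov's use of osculating conics in degree $2$ \cite{SHR}. Propagating rational curves from a non-torsion multisection goes back to Bogomolov and Tschinkel \cite{BT}. Playing two fibrations against each other to escape a thin set is due to Corvaja and Zannier \cite{CZ} and was developed by Demeio \cite{DEM}. They use Faltings' theorem on individual fibres. We use its function field analogue on generic fibres, which allows an arbitrary Hilbertian ground field.

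\subsection{Conventions and definitions}
The field $k$ has characteristic zero. A \emph{cover} of $X$ is a finite surjective morphism $Y\to X$ of degree at least $2$, with $Y$ normal and geometrically integral. Exceptional curves, singular fibres and their components are taken over $\kb$, and we use Kodaira's notation for fibres. In geometric arguments we may assume $\kb=\mathbb{C}$ by the Lefschetz principle.

\section{Background}
\subsection{Hilbert property}
A subset of $X(k)$ is \emph{thin} if it lies in the union of a proper closed subset and the images of $Y_i(k)$ for finitely many covers $Y_i\to X$. We say that $X$ has the \emph{Hilbert property} if $X(k)$ is not thin, and that $k$ is \emph{Hilbertian} if $\P^1_k$ has the Hilbert property. Finite extensions of Hilbertian fields are Hilbertian. See \cite[Ch.~3]{SER}.

\subsection{Heights over function fields}
Let $A$ be an elliptic curve over $K=\kb(s)$, and let $12\chi$ be the Euler number of its minimal regular model over $\P^1$. If $\chi=0$, then $A$ and all its $K$-points are constant. If $\chi>0$, then the canonical height $\hat h$ vanishes exactly on torsion points. In that case Shioda's formula \cite[Ch.~6]{SS} gives, for $\tau\in A(K)\setminus\{0\}$,
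\begin{equation}\label{eq:shioda}
\hat h(\tau)\geq 2\chi-\sum_v\contr_v(\tau).
\end{equation}
Here $\contr_v(\tau)\geq0$ vanishes if $\tau$ meets the identity component of the fibre at $v$. It is at most $n/4$, $2/3$, $1$ and $4/3$ for fibres of type $\I_n$, $\IV$, $\I_0^*$ and $\IV^*$ respectively, and it is zero for types $\II$ and $\II^*$.

\begin{lemma}\label{lem:mordell}
Let $D\to A$ be a finite morphism from a smooth projective $K$-curve whose geometric components all have genus at least $2$. If $\hat h(\tau)>0$, then $n\tau$ lifts to $D(K)$ for only finitely many $n\in\Z$.
\end{lemma}
\begin{proof}
Components with a $K$-point are geometrically connected, so we may assume that $D$ is. By the theorem of Manin and Grauert \cite{SAM}, either $D(K)$ is finite or $D$ becomes constant over a finite extension $K'$. In the second case all but finitely many points of $D(K')$ are constant, by de Franchis' theorem. So heights are bounded on $D(K)$ in both cases, whereas $\hat h(n\tau)=n^2\hat h(\tau)$.
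\end{proof}

\subsection{Del Pezzo surfaces of degree $1$}
Let $\pi\colon X\dashrightarrow\P^1$ be the anticanonical pencil. Blowing up $O$ turns it into a rational elliptic surface whose singular fibres have type $\I_1$ or $\II$. We write $A_\pi$ for its generic fibre.

\begin{lemma}\label{lem:sc}
For every $F\in|{-K_X}|$, the surface $(X\setminus F)_{\kb}$ is simply connected.
\end{lemma}
\begin{proof}
As $X$ is simply connected and $F$ is irreducible, $\pi_1(X\setminus F)$ is normally generated by a small loop around $F$. An exceptional curve $L$ meets $F$ transversally in one point, so we may draw this loop in $L\setminus F\cong\mathbb{A}^1$, where it is contractible.
\end{proof}

\section{Two genus-one fibrations}
\subsection{The anticanonical pencil}
A rational curve which is horizontal for $\pi$ is never torsion.

\begin{proposition}\label{prop:pi}
Let $c\colon\P^1\to X$ be a non-constant morphism such that $\pi\circ c$ is non-constant. View $K=\kb(\P^1)$ as an extension of $\kb(\pi)$ via $\pi\circ c$, and let $\tau\in A_\pi(K)$ be the point defined by $c$. Then $\hat h(\tau)>0$.
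\end{proposition}
\begin{proof}
Let $d$ be the degree of $\pi\circ c$ and $e_v$ its ramification index at $v$. Above a fibre of type $\I_1$ we obtain a fibre of type $\I_{e_v}$. Above a fibre of type $\II$ we obtain type $\I_0,\II,\IV,\I_0^*,\IV^*,\II^*$ for $e_v\equiv0,1,\dots,5\pmod 6$. Put $\epsilon_v=\lfloor e_v/6\rfloor$ above fibres of type $\II$, and $\epsilon_v=0$ elsewhere. Then $\chi=d-\sum\epsilon_v$.

The quantity $2\epsilon_v+\contr_v(\tau)$ is zero if $e_v=1$, and is at most $e_v/3\leq\frac23(e_v-1)$ otherwise. By Riemann--Hurwitz,
\[
2\chi-\sum_v\contr_v(\tau)\geq 2d-\tfrac23(2d-2)>0.
\]
Thus $\chi>0$. Since $c$ is non-constant we have $\tau\neq0$, and \eqref{eq:shioda} applies.
\end{proof}

\subsection{The Halphen pencil}
Fix a torsion point $P\in X(k)$ of order $m\geq2$. Let $S=\operatorname{Bl}_PX$, let $E\cong\P^1_k$ be the exceptional divisor, and let $F\in|{-K_S}|$ be the strict transform of $F_P$. The curve $F$ is smooth or nodal, because $\mathbb{G}_a$ is torsion-free.

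\begin{lemma}\label{lem:halphen}
The system $|mF|$ defines a relatively minimal genus-$1$ fibration $\rho\colon S\to\P^1$ over $k$, whose only multiple fibre is $mF$. The curve $E$ has degree $m$ over $\P^1$ and meets every component of every fibre. A fibre therefore has at most $m$ components, counted with multiplicity. If it has $m$ distinct components, then they map to $m$ exceptional curves of $X$ through $P$.
\end{lemma}
\begin{proof}
The bundle $\mathcal{O}_F(F)\cong\mathcal{O}_F(O-P)$ has order $m$, so $\mathcal{O}_F(jF)$ has no cohomology for $0<j<m$. By induction, $h^0(S,jF)=1$ and $h^1(S,jF)=0$ for $0\leq j<m$. Hence $|mF|$ is a base-point-free pencil. Its fibres are connected because it is complete.

Every fibre component $R$ has $K_S\cdot R=0$, which gives the genus and minimality. Since $F\cdot E=1$, the class of $F$ is primitive, so a second multiple fibre would give a second member of $|jF|$ for some $0<j<m$. Finally, $R\cdot E$ equals the anticanonical degree of the image of $R$ in $X$. This is positive. If $R$ is a $(-2)$-curve with $R\cdot E=1$, then its image is an exceptional curve through $P$.
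\end{proof}

Choose a coordinate $\lambda$ on the base so that $mF$ lies over $\infty$. Let $A_\rho$ be the generic fibre and $J$ its Jacobian. We use the following standard facts \cite[\S\S V.7--V.10]{BHPV}. The minimal model of $J$ has the same fibre types as $S$, except that its fibre at $\infty$ has the type of $F$. Its Euler number is $12$. After the base change $z^m=\lambda$ and normalization, $S$ is replaced near $F$ by an \'etale cover. The new fibre $\widetilde F$ at $\infty$ is a connected cyclic \'etale cover of $F$ of degree $m$.

As $E$ is transversal to $F$, it splits near $\widetilde F$ into $m$ sections $Q_j$, for $j\in\Z/m$. We number them so that $z\mapsto\zeta z$ takes $Q_j$ to $Q_{j+1}$, where $\zeta$ is a primitive $m$-th root of unity. These are the geometric points of $E\cap A_\rho$. We identify the residue field of $Q_0$ with $k(E)$.

\begin{mydef}
Let $\sigma=\bigl[mQ_0-\sum_jQ_j\bigr]\in J(k(E))$.
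\end{mydef}

\subsection{Key proposition}
\begin{proposition}\label{prop:key}
Under any of the hypotheses {\em (i)--(iii)} of Theorem~\ref{thm:main1}, we have $\hat h(\sigma)>0$.
\end{proposition}

We work over $\kb$, and treat nodal and smooth $F$ separately. If $F$ is nodal, its smooth locus is a one-dimensional torus, whose unique point of order $2$ is rational. \emph{In this case we replace $P$ by that point, here and for the rest of the paper.}

\subsubsection{The nodal case}
\begin{lemma}\label{lem:nodal}
If $F$ is nodal and $m=2$, then $\hat h(\sigma)>0$.
\end{lemma}
\begin{proof}
Here $\sigma=Q_0-Q_1$. The fibre $\widetilde F$ has type $\I_2$, and $Q_0$ and $Q_1$ meet different components. So $\sigma$ does not meet the identity component at $\infty$.

The involution of $\kb(E)/\kb(\lambda)$ sends $\sigma$ to $-\sigma$. If $2\sigma=0$, then $\sigma$ would be defined over $\kb(\lambda)$, where the fibre of $J$ at $\infty$ has type $\I_1$. It would meet the identity component there, and hence also after base change. Thus $2\sigma\neq0$.

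By Lemma~\ref{lem:halphen}, the singular fibres of $J$ have type $\I_1$, $\I_2$, $\II$ or $\III$. The map $E\to\P^1$ ramifies at $\infty$ and at one other point $v$. Over $\kb(E)$, the component groups away from $v$ are therefore killed by $2$. The fibre at $v$ has type $\I_0$, $\I_2$, $\I_4$, $\IV$ or $\I_0^*$. We have $\chi\geq1$ because $\widetilde F$ is singular, so \eqref{eq:shioda} gives $\hat h(2\sigma)\geq2-1>0$.
\end{proof}

\subsubsection{The smooth case}
We first show that a torsion multisection has a very restricted monodromy group. The second half of the proof is a Puiseux series argument in the style of Ritt's work on polynomials.

\begin{lemma}\label{lem:coset}
Suppose that $F$ is smooth and $\hat h(\sigma)=0$. Then $Q_j=Q_0+jh$ for a geometric point $h$ of $J$ of order $m$. The absolute Galois group of $\kb(\lambda)$ permutes the $Q_j$ by maps $j\mapsto uj+b$ with $u=\pm1$.
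\end{lemma}
\begin{proof}
The deck group acts freely on $\widetilde F$, hence by translations. So the $Q_j$ specialize to points $\overline Q_0+j\overline h$ of $\widetilde F$, with $\overline h$ of order $m$. In particular $\sigma$ specializes to a torsion point. It follows that $\sigma$ is torsion: if $\chi>0$ this is because its height is zero, and if $\chi=0$ it is because $\sigma$ is constant.

Each $m(Q_i-Q_j)$ is a difference of conjugates of $\sigma$, so each $Q_i-Q_j$ is torsion. Specialization is injective on torsion points. Therefore $h=Q_1-Q_0$ has order $m$ and $Q_j=Q_0+jh$. The group $\langle h\rangle$ is the set of differences of the $Q_j$, so it is Galois-stable. Thus Galois acts by maps $j\mapsto uj+b$, where $h\mapsto uh$. Let $U\subset(\Z/m)^\times$ be the group of all $u$ which occur.

The map $E\to\P^1$ is totally ramified over $\infty$, so it is a polynomial in a suitable coordinate $x$ on $E$. The values $x_j=x(Q_j)$ are integral over $\kb[\lambda]$ and have expansions
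\[
x_j=\sum_{i\leq1}a_i\zeta^{ij}z^i,\qquad a_1\neq0.
\]
For $u\in U$ put
\[
y_u=\sum_j\zeta^{-uj}x_j=m\sum_{i\equiv u \bmod m}a_iz^i.
\]
Galois permutes the $y_u$ transitively, up to $m$-th roots of unity. Since $y_1\neq0$, the product $\prod_{u\in U}y_u^m$ is a non-zero polynomial in $\lambda$. Hence $\sum_u\deg_zy_u\geq0$. But $\deg_zy_1=1$, while $\deg_zy_u\leq u-m$ for $2\leq u\leq m-1$. So $U\subset\{\pm1\}$.
\end{proof}

\begin{lemma}\label{lem:six}
Suppose that $F$ is smooth and $\hat h(\sigma)=0$. Then $m\leq6$, and $P$ lies on at least $6$ exceptional curves.
\end{lemma}
\begin{proof}
Let $H=\langle h\rangle$ be as in Lemma~\ref{lem:coset}. At a singular fibre over a point other than $\infty$, the local monodromy acts on $H$ by some $u=\pm1$. This $u$ is a root modulo $m$ of the characteristic polynomial of the monodromy, which is as follows.
\[
\begin{array}{c|ccccc}
\text{type}&\I_n&\I_n^*&\II,\ \II^*&\III,\ \III^*&\IV,\ \IV^*\\ \hline
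\text{polynomial}&(u-1)^2&(u+1)^2&u^2-u+1&u^2+1&u^2+u+1
\end{array}
\]
So types $\III$ and $\III^*$ force $m=2$, and types $\II$, $\II^*$, $\IV$ and $\IV^*$ force $m=3$. On the other hand, any starred fibre forces $m\geq6$ by Lemma~\ref{lem:halphen}. This excludes $\II^*$, $\III^*$ and $\IV^*$.

Suppose that there is a fibre of type $\I_n^*$, with $n\geq0$. Since $m\geq6$, we have $u=-1$. The monodromy acts on the $Q_j$ by $j\mapsto b-j$, so on this fibre $E\to\P^1$ has ramification indices at most $2$, and at most two unramified points. Now $E$ meets each of the four disjoint components of multiplicity one. It cannot do so where such a component meets a double component, since the ramification index would be at least $3$. Hence $E$ contains four smooth points of the fibre. It is unramified at each of them, for otherwise a non-zero torsion point $Q_i-Q_j$ would specialize to the identity of a smooth group scheme in characteristic zero. This is a contradiction, so there are no starred fibres.

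The pair $(J,H)$ defines a morphism $\P^1\to X_0(m)$, of degree $d\geq0$ say. On $X_0(m)$, the $j$-invariant has degree $\psi(m)=m\prod_{p\mid m}(1+1/p)$, and it has a pole of order $m$ at one cusp. A point of ramification index $e$ above this cusp carries a fibre of type $\I_{me}$, so $e=1$ by Lemma~\ref{lem:halphen}. We obtain $d$ fibres of type $\I_m$. If $n_2,n_3,n_4$ are the numbers of fibres of types $\II,\III,\IV$, then
\begin{equation}\label{eq:euler}
12=d\psi(m)+2n_2+3n_3+4n_4.
\end{equation}
By Lemma~\ref{lem:halphen}, each fibre with $m$ components gives $m$ exceptional curves through $P$.

\textbf{Case 1: $m=2$.} Equation \eqref{eq:euler} reads $12=3d+3n_3$. There are four fibres with two components, hence $8$ exceptional curves through $P$.

\textbf{Case 2: $m=3$.} At a fibre of type $\II$ we have $u=-1$, so the cubic polynomial $E\to\P^1$ is branched there. Thus $n_2\leq2$. Now $12=4d+4n_4+2n_2$ gives $d+n_4\geq2$, hence at least $6$ exceptional curves through $P$.

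\textbf{Case 3: $m\geq4$.} There are no additive fibres, and $12=d\psi(m)$. For $m=4,5,6$ we get $d=2,2,1$, and so $8$, $10$, $6$ exceptional curves through $P$. Suppose that $m\geq7$. Then $-1$ is not a root of $(u-1)^2$ modulo $m$, so every local monodromy acts trivially on $H$. Hence $h\in J(\kb(\lambda))$, and the $j$-invariant of $J$, which has degree $12$, factors through $X_1(m)$. This is impossible, because $X_1(m)$ has degree at least $24$ over the $j$-line for $m\geq7$.
\end{proof}

Proposition~\ref{prop:key} follows from Lemmas~\ref{lem:nodal} and~\ref{lem:six}.

\section{Proof of main results}
\subsection{Rational curves avoiding covers}
Let $Y\to X$ be a cover, and let $p$ be either $\pi$ or $\rho$. Write $D_p$ for the smooth projective curve over $\kb(p)$ with function field $\kb(Y)$. It need not be geometrically connected. We say that $Y$ is \emph{$p$-ramified} if the finite morphism $D_p\to A_p$ is ramified. The geometric components of $D_p$ are conjugate, so in that case they all have genus at least $2$.

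Let $c\colon\P^1\to X$ be a non-constant morphism with $p\circ c$ non-constant, and put $K=\kb(\P^1)$. Since $Y$ is normal and finite over $X$, the morphism $c$ lifts to $Y$ over $\kb$ if and only if the corresponding point of $A_p(K)$ lifts to $D_p(K)$.

\begin{lemma}\label{lem:dich}
A cover which is not $\pi$-ramified is $\rho$-ramified.
\end{lemma}
\begin{proof}
The branch locus of such a cover is a union of anticanonical curves, by purity. By Lemma~\ref{lem:sc}, it contains one such curve $F'\neq F_P$. On $S$ we have $F'\cdot F=1$, so $F'$ is horizontal for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We first use $\rho$ to avoid the covers which are not $\pi$-ramified. Identify $E$ with $\P^1_k$ and put $K=\kb(E)$. The points $Q_0+n\sigma\in A_\rho(k(E))$ define $k$-morphisms $c_n\colon\P^1\to X$.

By Proposition~\ref{prop:key} these points are distinct, so any given curve on $S$ contains only finitely many of them. There are only finitely many singular anticanonical curves, and the smooth ones are not rational. Hence $c_n$ and $\pi\circ c_n$ are non-constant for all but finitely many $n$. By Lemmas~\ref{lem:dich} and~\ref{lem:mordell}, we may fix such an $n$ for which $c=c_n$ lifts to none of those $Y_i$ which are not $\pi$-ramified.

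We now use $\pi$ to avoid the remaining covers. View $K$ as an extension of $\kb(\pi)$ via $\pi\circ c$, and let $\tau\in A_\pi(K)$ be the point defined by $c$. Its multiples $N\tau$ define $k$-morphisms $\P^1\to X$. By Proposition~\ref{prop:pi} we have $\hat h(\tau)>0$. So for all large $N$, the morphism defined by $N\tau$ is non-constant and its image is not contained in $Z$. By Lemma~\ref{lem:mordell}, for all large $N$ it also lifts to none of the $\pi$-ramified $Y_i$.

Choose such an $N$ with $N\equiv1\pmod{M!}$, where $M$ is the largest degree of the $Y_i$. We check that the covers avoided in the first step are still avoided. Let $Y_i$ be one of them, so that $D_\pi\to A_\pi$ is \'etale, and suppose that $N\tau$ lifts to $y\in D_\pi(K)$. The component of $(D_\pi)_K$ through $y$ is an elliptic curve with origin $y$. It maps to $(A_\pi)_K$ by an isogeny of some degree $e\leq M$, followed by translation by $N\tau$. By the dual isogeny, every point of $N\tau+eA_\pi(K)$ lifts to $D_\pi(K)$. Since $e$ divides $N-1$, the point $\tau$ lifts, contrary to the choice of $c$.
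\end{proof}

\subsection{The Hilbert property}
\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Consider the thin set defined by covers $Y_1,\dots,Y_r$ and a closed subset $Z\subsetneq X$. Let $c\colon\P^1\to X$ be given by Theorem~\ref{thm:main2}. None of the finite morphisms $Y_i\times_X\P^1\to\P^1$ has a section, so the images of their rational points form a thin subset of $\P^1(k)$. The set $c^{-1}(Z)$ is finite. As $k$ is Hilbertian, some $s\in\P^1(k)$ avoids both sets, and then $c(s)\in X(k)$ lies outside the given thin set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), the nodal curve has a rational point of order $2$, and Theorem~\ref{thm:main1}(iii) applies.

For (ii), the curve $\{y=0\}\subset X$ is geometrically integral of genus $4$ and has degree $3$ over $\P^1$. All but finitely many of its points are torsion points of order $2$ lying on no exceptional curve. By Hilbert irreducibility, for any finite extension $k'/k$, infinitely many of its fibres over $\P^1(k)$ are irreducible over $k'$. Their residue fields give infinitely many cubic extensions, and Theorem~\ref{thm:main1}(i) applies over each.

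For (iii), Merel's theorem \cite{MER} shows that the rational points on singular anticanonical curves and on those of rank zero lie in a proper closed subset of $X$. The generic fibre of $\pi$ is geometrically integral, so the preimage of a thin set under $\pi$ is thin. If the curves of positive rank formed a thin set, then $X(k)$ would be thin.
\end{proof}

\end{document}
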